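\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}^{0,\alpha}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rp}{\boldsymbol{\eta}}

\begin{document}

\title{Rogers' duality in continuous time via Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality theorem of Diehl, Friz and Gassiat
[Stochastic control with rough paths, Appl. Math. Optim. 75, 285--315, 2017],
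under its original assumptions. The theorem expresses the value of a
controlled diffusion through pathwise problems with martingale penalties. Its
main step is to show that the value function is the infimum of the classical
supersolutions of the HJB equation, which was done by shaking the
coefficients. We observe that classical supersolutions are stable under a
smoothed minimum. Perron's argument therefore applies to them directly, and
no perturbed equation or regularization of the value function is needed.
\end{abstract}

\subjclass[2020]{Primary 93E20; Secondary 49L25, 60L20}
\keywords{Stochastic control, duality, Perron's method, rough paths}
\maketitle

\section{Introduction}

It has been known since the work of Wets \cite{Wets}, and of Davis--Burstein
\cite{DB} for diffusions, that a controller may be allowed to see the future
of the noise without changing the value of the problem, provided a suitable
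penalty is charged. In discrete time Rogers \cite{R07} showed that the
martingales attached to functions of the state suffice as penalties. Diehl,
Friz and Gassiat \cite{DFG} proved the same for the possibly degenerate
diffusion
\[
dX=b(X,\nu)\,dt+\sigma(X)\circ dB,
\]
using rough paths to define the dynamics under anticipating controls.
Schematically, their theorem reads
\[
(D):\qquad V:=\sup_{\nu\text{ adapted}}\E[\,\text{payoff}\,]
=\inf_h\E\Big[\sup_{\mu}\big\{\text{payoff}-M^h\big\}\Big],
\]
where $M^h$ is the martingale term in It\^o's formula for $h(t,X_t)$.

The expectation on the right is always at least $V$. It is at most $h$ if $h$
is a classical supersolution of the Hamilton--Jacobi--Bellman (HJB) equation.
The substance of $(D)$ is therefore the envelope formula
\[
(E):\qquad V=\inf\{h:\ h\text{ is a classical supersolution}\}.
\]
Fleming and Vermes \cite{FVe} obtained formulas of this type by convex
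duality. In \cite{DFG}, $(E)$ is proved by Krylov's method of shaking the
coefficients \cite{Kr00}. One solves a family of perturbed, fully nonlinear
HJB equations, shows that their solutions converge to $V$, mollifies these
solutions, and uses a result of Barles--Jakobsen \cite{BJ} on averages of
viscosity supersolutions. The recent extensions of $(D)$ in \cite{BdF,BDFF}
take the analogue of $(E)$ as a hypothesis when $V$ is not smooth; for its
verification, \cite{BdF} refers to the same method.

Our proof of $(E)$ rests on the chain rule. If $h$ and $\varphi$ are classical
supersolutions and $\theta$ is smooth and convex with $0\le\theta'\le1$, then
\[
h-\theta(h-\varphi)
\]
is a classical supersolution too. For $\theta(r)$ close to $r^+$, this is a
smooth substitute for $\min(h,\varphi)$. Taking minima is the only operation
in Perron's method that destroys smoothness, so the method can now be run
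among \textit{classical} supersolutions. It shows that their infimum is a
viscosity subsolution, which lies below $V$ by comparison. None of the four
steps listed above is needed. From control theory we use only dynamic
programming and comparison for the original equation. These are the standard
facts behind the characterization of $V$ as the unique viscosity solution,
which is also the starting point of \cite{DFG}.

The ingredients have their own history. Perron's method for viscosity
solutions is due to Ishii \cite{Ishii}; see also \cite[Section 4]{CIL}.
Running it in a restricted class of supersolutions, with a compactness
argument before the local modification, follows the stochastic Perron method
of Bayraktar--S\^{\i}rbu \cite{BS}, whose supersolutions need not be smooth.
Gluing by a regularized maximum is Richberg's technique from pluripotential
theory \cite{Ri}, extended to convex subequations by
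Harvey--Lawson--Pli\'s \cite{HLP}. What we contribute is their combination
into a proof of $(E)$, which we have not seen elsewhere.

\textbf{Section \ref{sec:pathwise}} contains the two easy inequalities,
obtained as in \cite{DFG}. The duality theorem is stated and proved in
\textbf{Section \ref{sec:duality}}. No result of \cite{DFG} is used: in the
appendix, the facts we need on controlled rough differential equations (RDEs)
are derived from the standard finite-dimensional theory.

\section{Notation}\label{sec:notation}

Let $Q=[0,T]\times\R^e$. Open sets and boundaries are taken relative to $Q$.
We write $C^{1,2}_b$ for the functions $h$ on $Q$ such that
$h,\partial_th,Dh,D^2h$ are bounded and continuous.

The control space $U$ is a separable metric space, and $\cM$ is the set of
measurable maps $\mu:[0,T]\to U$. On a filtered probability space with the
usual conditions, $B$ is a $d$-dimensional Brownian motion and $\cA$ is the
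set of progressively measurable $U$-valued processes. Throughout we make the
assumptions of \cite{DFG}:
\begin{itemize}
\item $b:\R^e\times U\to\R^e$ is continuous, and $b(\cdot,u)$ is bounded and
Lipschitz, uniformly in $u$;
\item the columns $\sigma_1,\dots,\sigma_d$ of $\sigma$ belong to
$\operatorname{Lip}^\gamma(\R^e)$ for some $\gamma>2$;
\item $f:Q\times U\to\R$ is bounded and continuous, and locally uniformly
continuous in $(t,x)$, uniformly in $u$;
\item $g:\R^e\to\R$ is bounded and uniformly continuous.
\end{itemize}
Fix $\alpha\in(1/3,1/2)$ with $\alpha\gamma>1$. Let $\cC$ be the space of
geometric $\alpha$-H\"older rough paths, with its inhomogeneous metric
$\rho_\alpha$ (see \cite{FV}), and let $\bB$ be the Stratonovich lift of $B$.

With $\tilde b=b+\frac12\sum_i(D\sigma_i)\sigma_i$, put
\[
L^uh=\langle\tilde b(\cdot,u),Dh\rangle
+\tfrac12\operatorname{Tr}[\sigma\sigma^TD^2h],\qquad
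\cG^uh=(\partial_t+L^u)h+f(\cdot,\cdot,u),\qquad
\cG h=\sup_{u\in U}\cG^uh .
\]
For $h\in C^{1,2}_b$ the functions $\cG^uh$, $u\in U$, are uniformly bounded
and equicontinuous at each point, so $\cG h$ is continuous. The HJB equation
is $-\cG v=0$, $v(T,\cdot)=g$. Its set of \textit{classical supersolutions}
is
\[
\cS=\{h\in C^{1,2}_b:\ \cG h\le0\text{ on }Q,\ h(T,\cdot)\ge g\}.
\]

\section{Pathwise control with martingale penalties}\label{sec:pathwise}

Fix $(t,x)\in Q$. For $\mu\in\cM$, $\rp\in\cC$ and $\nu\in\cA$, let
$X^{\mu,\rp}$ and $X^\nu$ be the solutions on $[t,T]$ of, respectively,
\begin{align}
dX&=b(X,\mu)\,ds+\sigma(X)\,d\rp, & X_t&=x,\label{eq:RDE}\\
dX&=b(X,\nu)\,ds+\sigma(X)\circ dB, & X_t&=x.\label{eq:SDE}
\end{align}
The first equation is treated in Proposition \ref{prop:RDE}. For
$h\in C^{1,2}_b$, writing $X=X^{\mu,\rp}$, define
\begin{align*}
M^h(\mu,\rp)&=h(T,X_T)-h(t,x)-\int_t^T(\partial_s+L^{\mu_s})h(s,X_s)\,ds,\\
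\Xi^h(\mu,\rp)&=\int_t^Tf(s,X_s,\mu_s)\,ds+g(X_T)-M^h(\mu,\rp),\\
V^h(t,x)&=\E\Big[\sup_{\mu\in\cM}\Xi^h(\mu,\rp)\Big|_{\rp=\bB(\omega)}\Big].
\end{align*}
We compare $V^h$ with the value function of the classical problem,
\[
V(t,x)=\sup_{\nu\in\cA}\E\Big[\int_t^Tf(s,X^\nu_s,\nu_s)\,ds+g(X^\nu_T)\Big].
\]

\begin{proposition}\label{prop:weak}
For $h\in C^{1,2}_b$, the function $V^h$ is well defined and $V\le V^h$. If
$h\in\cS$, then also $V^h\le h$.
\end{proposition}

\begin{proof}
By definition,
\begin{equation}\label{eq:Xi}
\Xi^h(\mu,\rp)=h(t,x)+\int_t^T\cG^{\mu_s}h(s,X_s)\,ds+g(X_T)-h(T,X_T).
\end{equation}
This is bounded uniformly in $(\mu,\rp)$. For fixed $\mu$ it is continuous in
$\rp$, by Proposition \ref{prop:RDE}(i) and dominated convergence. Its
supremum over $\mu$ is thus bounded and lower semicontinuous, hence Borel,
and $V^h$ is well defined.

Let $\nu\in\cA$. By Proposition \ref{prop:RDE}(ii) and It\^o's formula,
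$M^h(\nu,\bB)=\int_t^T\langle Dh(s,X^\nu_s),\sigma(X^\nu_s)\,dB_s\rangle$
almost surely, and this has mean zero. So the expected payoff of $\nu$ equals
$\E[\Xi^h(\nu,\bB)]$, which is at most $V^h(t,x)$. Finally, for $h\in\cS$,
\eqref{eq:Xi} gives $\Xi^h\le h(t,x)$.
\end{proof}

\section{Duality for the classical control problem}\label{sec:duality}

The following is the main duality result of \cite{DFG} (Theorem 14 in the
arXiv version of March 2013).

\begin{theorem}[Diehl--Friz--Gassiat]\label{thm:main}
Under the assumptions of Section \ref{sec:notation}, for every $(t,x)\in Q$,
\[
V(t,x)=\inf_{h\in C^{1,2}_b}\E\bigg[\sup_{\mu\in\cM}\Big\{
\int_t^Tf(s,X^{\mu,\rp}_s,\mu_s)\,ds+g(X^{\mu,\rp}_T)-M^h(\mu,\rp)
\Big\}\bigg|_{\rp=\bB(\omega)}\bigg].
\]
If $V\in C^{1,2}_b$, then $h=V$ attains the infimum.
\end{theorem}

\subsection{Viscosity solutions}

A bounded upper semicontinuous function $w$ on $Q$ is a \textit{viscosity
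subsolution} if $\cG\varphi(z)\ge0$ whenever $z\in[0,T)\times\R^e$ and
$\varphi\in C^{1,2}_b$ satisfy $\varphi(z)=w(z)$ and $\varphi>w$ on
$Q\setminus\{z\}$. Reversing both inequalities defines bounded lower
semicontinuous \textit{viscosity supersolutions}.\footnote{For bounded
functions this is equivalent to the definition by local extrema: add a
quartic term to the test function and modify it away from $z$.} We use two
standard results.

\medskip\noindent
\textbf{Dynamic programming} \cite[Chapter 3, \S1]{Kr80}. \textit{The
function $V$ is bounded and continuous, and $V(T,\cdot)=g$. For
$t\le s\le T$ and every constant control $u\in U$,}
\begin{equation}\label{eq:DPP}
V(t,x)\ge\E\Big[\int_t^sf(r,X^u_r,u)\,dr+V(s,X^u_s)\Big].
\end{equation}

\noindent
\textbf{Comparison} \cite[Theorem 2.1]{DL}. \textit{If $w$ is a bounded
viscosity subsolution, $v$ is a bounded viscosity supersolution and
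$w(T,\cdot)\le g\le v(T,\cdot)$, then $w\le v$ on $Q$.}\footnote{Apply the
cited theorem, with $H\equiv0$, to $-v(T-t,x)$ and $-w(T-t,x)$. Its
hypothesis (A2) allows a running payoff that is only locally uniformly
continuous, uniformly in the control. It asks that the control set be a
bounded subset of a normed space, and $U$ with its metric truncated at $1$ is
isometric to such a set.}

\subsection{Perron's method for classical supersolutions}

The proof of Theorem \ref{thm:main} is based on the following gluing lemma.

\begin{lemma}\label{lem:glue}
Let $h\in\cS$, $\varphi\in C^{1,2}_b$, and let $O\subset Q$ be open. Suppose
that
\[
\cG\varphi\le0\ \text{ on }O,\qquad
\varphi\ge g\ \text{ on }O\cap\{t=T\},\qquad
h<\varphi\ \text{ on }\partial O .
\]
Then for every $\delta>0$ there is $k\in\cS$ with
$k\le\min(h,\varphi+\delta)$ on $O$.
\end{lemma}

\begin{proof}
Choose a smooth convex $\theta:\R\to\R$ with $\theta(r)=0$ for $r\le0$ and
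$\theta(r)=r-\delta$ for $r\ge2\delta$. Then $0\le\theta'\le1$ and
$(r-\delta)^+\le\theta(r)\le r^+$. Set
\[
k=h-\theta(h-\varphi)\ \text{ on }O,\qquad k=h\ \text{ on }Q\setminus O .
\]
Since $h<\varphi$ on $\partial O$, we have $k=h$ in a neighbourhood of
$Q\setminus O$. In particular $k\in C^{1,2}_b$, and the inequalities defining
$\cS$ need only be checked on $O$. There
\[
\min(h,\varphi)\le k\le\min(h,\varphi+\delta),
\]
which gives the terminal condition and the asserted bound. By the chain rule,
with $\theta'$ and $\theta''$ evaluated at $h-\varphi$, we have on $O$, for
every $u\in U$,
\begin{equation}\label{eq:chain}
\cG^uk=(1-\theta')\,\cG^uh+\theta'\,\cG^u\varphi
-\tfrac12\theta''\,|\sigma^TD(h-\varphi)|^2\le0 .
\end{equation}
Hence $k\in\cS$.
\end{proof}

\begin{proposition}\label{prop:perron}
The function $W=\inf_{h\in\cS}h$ is a bounded viscosity subsolution, and
$W(T,\cdot)\le g$.
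\end{proposition}

\begin{proof}
As $g$ is bounded and uniformly continuous, for each $\varepsilon>0$ there is
$g_\varepsilon\in C^2_b(\R^e)$ with $g\le g_\varepsilon\le g+\varepsilon$.
For large $C$, the function $g_\varepsilon(x)+C(T-t)$ belongs to $\cS$. Hence
$W$ is bounded above and $W(T,\cdot)\le g$. It is bounded below since
$W\ge V$ by Proposition \ref{prop:weak}. As an infimum of continuous
functions, it is upper semicontinuous.

Let $z\in[0,T)\times\R^e$ and $\varphi\in C^{1,2}_b$, with $\varphi(z)=W(z)$
and $\varphi>W$ elsewhere. Suppose that $\cG\varphi(z)<0$. Then
$\cG\varphi<0$ on a small open ball $O$ of $Q$, centred at $z$ and disjoint
from $\{t=T\}$. The open sets $\{h<\varphi\}$, $h\in\cS$, cover the compact
set $\partial O$. So there are $h_1,\dots,h_n\in\cS$ and $\delta>0$ with
\[
\min_ih_i<\varphi-3\delta\quad\text{on }\partial O .
\]
Apply Lemma \ref{lem:glue} on the whole of $Q$, whose boundary is empty, to
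glue $h_2,\dots,h_n$ successively to $h_1$. This gives $h\in\cS$ with
$h\le\min_ih_i+\delta$, and so $h<\varphi-2\delta$ on $\partial O$. Now apply
the lemma on $O$ to $h$ and $\varphi-2\delta$. We obtain $k\in\cS$ with
\[
k(z)\le\varphi(z)-\delta<W(z),
\]
which contradicts the definition of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi\in C^{1,2}_b$ satisfy $\varphi\le V$, with equality at a point
$(t,x)$, $t<T$. By \eqref{eq:DPP} and It\^o's formula,
$\E\int_t^s\cG^u\varphi(r,X^u_r)\,dr\le0$ for all $u\in U$. Dividing by $s-t$
and letting $s\downarrow t$ gives
\begin{equation}\label{eq:super}
\cG\varphi(t,x)\le0 .
\end{equation}
Thus $V$ is a viscosity supersolution. Proposition \ref{prop:perron} and
comparison yield $W\le V$, and with Proposition \ref{prop:weak} we conclude
that
\[
V\le\inf_{h\in C^{1,2}_b}V^h\le\inf_{h\in\cS}V^h\le\inf_{h\in\cS}h=W\le V .
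\]

If $V\in C^{1,2}_b$, take $\varphi=V$ in \eqref{eq:super}. Then $\cG V\le0$
for $t<T$, and by continuity on all of $Q$. So $V\in\cS$, and Proposition
\ref{prop:weak} gives $V^h=V$ for $h=V$.
\end{proof}

\begin{remark}
The covering argument above also shows that, for compact $K\subset Q$ and
$\varepsilon>0$, a single $h\in\cS$ satisfies $V\le V^h\le h<V+\varepsilon$
on $K$. It gives no bound on the derivatives of $h$ in terms of
$\varepsilon$. Shaking the coefficients does give such bounds for H\"older
data. They are essential for the error estimates of \cite{Kr00,BJ}, but play
no role in duality.
\end{remark}

\begin{example}
Formula $(E)$ depends on the structure used in \eqref{eq:chain}, and can fail
for equations that satisfy dynamic programming and comparison. Let $T=2\pi$
and $c(t)=2\sin t$, and consider the Isaacs equation
\[
-\partial_tv-c(t)|\partial_xv|=0,\qquad v(T,x)=\cos x .
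\]
For $t\ge\pi$ its viscosity solution is
$\min\{\cos y:|y-x|\le\int_t^T|c|\}$. Since $\int_\pi^T|c|=4>\pi$, we get
$v=-1$ for $t\le\pi$. Let $h\in C^{1,2}_b$ be a classical supersolution. On
$[\pi,T]$ solve
$\dot\xi=c\,\partial_xh/\sqrt{(\partial_xh)^2+\varepsilon^2}$ backwards from
$\xi_T=0$. Then $|\xi_\pi|\le4$, so we can extend $\xi$ to $[0,\pi]$ with
$\xi_0=0$ and $|\dot\xi|\le c$. The derivative of $h(t,\xi_t)$ is at most $0$
on $[0,\pi]$ and at most $2\varepsilon$ on $[\pi,T]$. Letting
$\varepsilon\to0$ gives $h(0,0)\ge h(T,0)\ge1$, whereas $v(0,0)=-1$.
\end{example}

\section{Appendix: Controlled drifts in rough differential equations}

In \cite{DFG} the drift of \eqref{eq:RDE} is treated as an additional driving
signal with values in a Banach space of vector fields. A Picard iteration
allows us to use a signal in $\R^e$ instead. We rely on two standard facts
about finite-dimensional RDEs with $\operatorname{Lip}^\gamma$ vector fields,
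$\gamma>1/\alpha$, without drift or control.
\begin{itemize}
\item[(a)] The solution exists and is unique. As a function of the driver, it
is Lipschitz on bounded sets, from $\rho_\alpha$ to the uniform norm
\cite[Chapter 10, in particular Theorem 10.26]{FV}.
\item[(b)] If the driver is the Stratonovich lift of a continuous
semimartingale, the solution almost surely equals that of the corresponding
Stratonovich equation \cite[Section 17.2]{FV}.
\end{itemize}

Let $a:[t,T]\to\R^e$ be bounded and measurable, and put
$A_s=\int_t^sa_r\,dr$. Given $\rp\in\cC$ with underlying path $\eta$, lift
$(A,\eta)$ by taking all iterated integrals that involve $A$ in the
Riemann--Stieltjes sense (the Young pairing of \cite[Section 9.4]{FV}).
Writing $A_{r,s}=A_s-A_r$, the Cauchy--Schwarz inequality gives
\[
|A_{r,s}|\le\|a\|_{L^2}|s-r|^{1/2},\qquad
\Big|\int_r^s\eta_{r,v}\otimes dA_v\Big|
\le\|\eta\|_{\alpha}\|a\|_{L^2}|s-r|^{\alpha+1/2}.
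\]
The second bound also holds with $A$ in place of $\eta$, and
$\int A\otimes d\eta$ is handled by integration by parts. These integrals are
bilinear and $\alpha<1/2$. So the lift is a $\rho_\alpha$-Lipschitz function
of $(a,\rp)$ on bounded subsets of $L^2\times\cC$, and by smooth
approximation it is geometric.

Let $\Phi(a,\rp)$ be the solution of $dY=dA+\sigma(Y)\,d\rp$, $Y_t=x$, driven
by this lift. Its restriction to $[t,s]$ does not depend on the values of $a$
after time $s$. Hence (a) gives
\begin{equation}\label{eq:Lip}
\sup_{[t,s]}|\Phi(a,\rp)-\Phi(a',\rp')|^2
\le C\int_t^s|a_r-a'_r|^2\,dr+C\rho_\alpha(\rp,\rp')^2,\qquad t\le s\le T,
\end{equation}
with $C$ uniform over $|a|,|a'|\le\|b\|_\infty$ and $\rp,\rp'$ in a bounded
set. A solution of \eqref{eq:RDE} is a continuous path $X$ with
$X=\Phi(b(X,\mu),\rp)$.\footnote{This is the usual notion,
$X_s=x+\int_t^sb(X_r,\mu_r)\,dr+\int_t^s\sigma(X_r)\,d\rp_r$. Indeed, for
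bounded $a$ the iterated integrals involving $A$ are $O(|s-r|^{1+\alpha})$,
so they do not contribute to limits of compensated Riemann sums.}

\begin{proposition}\label{prop:RDE}
\textup{(i)} For $\mu\in\cM$ and $\rp\in\cC$, equation \eqref{eq:RDE} has a
unique solution. The map $\rp\mapsto X^{\mu,\rp}$ is continuous for the
uniform norm.

\textup{(ii)} For $\nu\in\cA$, we have
$X^{\nu(\omega),\bB(\omega)}=X^\nu(\omega)$ for almost every $\omega$.
\end{proposition}

\begin{proof}
(i) By \eqref{eq:Lip} and the Lipschitz property of $b$, the $n$-th iterate
of $X\mapsto\Phi(b(X,\mu),\rp)$ on $C([t,T];\R^e)$ has Lipschitz constant at
most $(C_1^n/n!)^{1/2}$, for some constant $C_1$. So there is a unique fixed
point. Applying \eqref{eq:Lip} to two fixed points and using Gronwall's
lemma, we get
$\|X^{\mu,\rp}-X^{\mu,\rp'}\|_\infty\le C_2\,\rho_\alpha(\rp,\rp')$ on
bounded sets.

(ii) Take $a=b(X^\nu,\nu)$. Then $(A,B)$ is a continuous semimartingale.
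Since $A$ has finite variation, its Stratonovich lift is the lift constructed
above from $(a,\bB)$. By \eqref{eq:SDE}, $X^\nu$ is the unique solution of
$dY=dA+\sigma(Y)\circ dB$, $Y_t=x$. So (b) gives
$X^\nu=\Phi(b(X^\nu,\nu),\bB)$ almost surely, and the claim follows from the
uniqueness in (i).
\end{proof}

\end{document}
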